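# Wind-driven waves in finite depth: exact soliton blow-up and finite lifetime for the anti-diffusive Korteweg–de Vries–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under Jeffreys' sheltering mechanism, long surface waves obey a Korteweg–de Vries–Burgers (KdV-B) equation with negative diffusion. Formal perturbation theory predicts that a solitary wave then blows up in finite time. However, the predicted wave does not solve the equation, and the Cauchy problem is ill-posed. In the first part of this work, we construct an exact smooth solution of finite energy which follows the predicted amplitude, width and trajectory all the way to the blow-up time. Its relative distance to the soliton tends to zero, and it leaves behind a trough whose depth grows exponentially in space. In the second part, we drop all assumptions on the shape of the wave and the strength of the wind. We prove that every nonzero smooth wave of finite energy on the line has a finite lifetime, and we bound this lifetime in terms of the initial data. Such a result was known for periodic waves.

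## 1 Introduction

Wind feeds surface waves through the component of the air pressure which is in phase with the wave slope. The classical descriptions of this transfer are those of Jeffreys [1] and Miles [2]. For long waves in finite depth, Jeffreys' pressure leads to the dimensionless equation

$$\eta_t+\eta_x+\tfrac32\nu\eta\eta_x+\tfrac16\delta^2\eta_{xxx}+\gamma\eta_{xx}=0,\qquad \gamma=\tfrac12 s\epsilon\delta\Delta^2>0.\tag{1}$$

Here $\nu$ is the ratio of amplitude to depth, $\delta$ the ratio of depth to wavelength, $s$ the air/water density ratio, $\epsilon$ the sheltering coefficient and $\Delta$ the relative wind speed.

Manna, Montalvo and Kraenkel [3] and Manna and Latifi [4] studied a soliton evolving under (1). Their conclusion, which is central to the review of Latifi, Manna and Kraenkel [5], is that

$$\eta\approx a\,\mathrm{sech}^2\Big[\frac{\sqrt{3\nu a}}{2\delta}(x-x_c)\Big],\quad a=\frac1{1-t/t_b},\quad x_c=t+\frac{\nu t_b}2\ln a,\quad t_b=\frac{5\delta}{2s\epsilon\Delta^2\nu}.\tag{2}$$

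Formula (2) comes from a first-order solvability condition, as in Ott and Sudan [6]. It cannot be exact, since its mass diverges while (1) conserves mass. Moreover, (1) amplifies the wave number $k$ by $e^{\gamma k^2t}$, and (2) reaches arbitrarily large $k$. It is therefore not clear that any solution behaves like (2).

It is known from formal theory that a perturbed soliton exchanges mass with a trailing shelf [7, 8]. Hammerton and Grundy [9] computed the first corrections for positive diffusion, and Zdyrski and Feddersen [10] studied the wind-forced problem numerically. On the rigorous side, Westdorp and Hupkes [11] followed KdV solitons through large amplitude changes under multiplicative forcing, which is a well-posed perturbation. The closest result for (1) is that of Guo and Titi [12], who follow Kukavica and Malcok [13]. Their theorem implies that no nonzero *periodic* solution of mean zero exists for all $t>0$. Its estimates depend on the period, and it gives no blow-up profile. To our knowledge, neither (2) nor the finite lifetime on the line has been proved.

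This paper has two parts. The first proves that (2) is realized by an exact solution on the whole interval $[0,t_b)$ (Theorem 1). We build an approximate solution of arbitrary order and pass to an exact one by solving backwards from the singular time. This compactness strategy is due to Merle [14] and Martel [15]; see [16] for a recent use in the critical generalized KdV equation.

The second part proves that every nonzero wave of finite energy has a finite lifetime (Theorem 2). The same theorem covers integrable data and the periodic KdV-B case of [12]. We test the energy balance against a function of the potential, an idea used for the inviscid Burgers equation by De Lellis, Otto and Westdickenberg [17]. The dispersion is then controlled by the fourth KdV invariant [18], which turns out to be monotone under (1).

Section 2 fixes the notation. Sections 3 and 4 contain the two parts, and Section 5 draws conclusions. The Appendix treats the fourth invariant.

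## 2 The anti-diffusive KdV-B equation

### 2.1 Scaling and time reversal

We set

$$x-t=\frac{\delta^2}{6\gamma}x',\qquad t=\frac{\delta^4}{36\gamma^3}t',\qquad \eta=\frac{24\gamma^2}{\nu\delta^2}u.\tag{3}$$

Dropping the primes, (1) becomes

$$u_t+6uu_x+u_{xxx}+u_{xx}=0.\tag{4}$$

The function $u$ solves (4) if and only if $v(y,\tau)=u(-y,T-\tau)$ solves the dissipative equation

$$\mathcal R(v):=v_\tau+6vv_y+v_{yyy}-v_{yy}=0.\tag{5}$$

All estimates will be made on (5). We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(\mathbb R)$. The letters $c,C$ denote positive absolute constants.

### 2.2 The soliton and its linearized operator

Let $Q(\xi)=2\,\mathrm{sech}^2\xi$, so that $Q''+3Q^2=4Q$. Let

$$\mathcal L=-\partial_\xi^2+4-6Q,\qquad P=\tfrac18(2Q+\xi Q').$$

Direct computation gives

$$\mathcal LQ'=0,\quad \mathcal LP=-Q,\quad \|Q'\|^2=\tfrac{64}{15},\quad \langle P,Q\rangle=1,\quad \langle P',Q'\rangle=\tfrac43,\quad \textstyle\int P=\tfrac12.\tag{6}$$

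We use two known results.

**(A)** For data in $H^n(\mathbb R)$, $n\ge1$, equation (5) has a global solution in $C([0,\infty);H^n)$. For $\tau>0$ it belongs to every Sobolev space $H^k$ [19].

**(B)** The kernel of $\mathcal L$ is spanned by $Q'$, and its essential spectrum is $[4,\infty)$. If $\langle f,Q'\rangle=0$, then $\langle\mathcal Lf,f\rangle\ge c\|f\|_{H^1}^2-C\langle f,Q\rangle^2$ [20].

## 3 Blow-up in finite time of the solitary wave

Fix an integer $N\ge6$ and put $\beta=2/15$. We define the width, the position and the phase of the soliton by

$$\lambda=\Big(\frac{16\tau}{15}\Big)^{1/2},\qquad Y=\frac{15}2\ln\lambda+\frac{15}8\sum_{k=1}^N\frac{c_k}k\lambda^k,\qquad \xi=\frac{y-Y}\lambda,\tag{7}$$

with constants $c_k$ to be chosen. Then $\lambda\lambda_\tau=8/15$ and $\lambda^2Y_\tau=4+\sum c_k\lambda^k$. Throughout this section, $\lambda$ is smaller than a threshold which depends on $N$. We fix a smooth step function $H$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

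### 3.1 The trough

The growing soliton draws its mass from a trough. We describe the trough by a Taylor polynomial in time, $b=\sum_{n=0}^N\tau^nb_n(y)$, where

$$b_0=H(-y)\sum_{k=1}^Nd_ke^{(k-2)\beta y},\qquad (n+1)b_{n+1}=b_n''-b_n'''-3\sum_{i+j=n}(b_ib_j)'.\tag{8}$$

The constants $d_k$ are also to be chosen. By induction, $b_n$ vanishes for $y\ge1$. For $y\le-1$ it is a linear combination of the terms

$$d_{k_1}\cdots d_{k_p}\,e^{(k_1+\dots+k_p-2p)\beta y},\qquad 1\le p\le n+1.\tag{9}$$

Hence $b_n$ and its derivatives are $O(e^{-(n+1)\beta y})$. By (8), $\mathcal R(b)$ is a sum of terms $\tau^nO(e^{-(n+2)\beta y})$ with $N\le n\le2N$. On the half-line $\xi\ge-1$ we have $e^{-\beta y}\le2/\lambda$. Therefore, in both $L^2(dy)$ and $L^\infty$ of this half-line,

$$\partial_y^jb=O(\lambda^{-1}),\qquad b_\tau=O(\lambda^{-2}),\qquad \partial_y^j\mathcal R(b)=O(\lambda^{N-2}).\tag{10}$$

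Near the soliton we use the identity

$$e^{\beta y}=\lambda\exp\Big(\beta\lambda\xi+\tfrac14\sum c_k\lambda^k/k\Big).$$

It shows that, for $|\lambda\xi|\le1$, the function $\lambda^2b$ is analytic in $(\lambda,\lambda\xi)$. The term (9) enters $\lambda^2b$ at the order $k_1+\dots+k_p+2(n+1-p)$ in $\lambda$. Thus

$$\lambda^2b=\sum_{k=1}^N\lambda^kq_k(\xi)+O\big(\lambda^{N+1}(1+|\xi|)^{N+1}\big).\tag{11}$$

Here the $q_k$ are polynomials, $q_1=d_1$, and $q_k-d_k$ depends only on the $d_j,c_j$ with $j<k$. The operators $\partial_\xi$ and $\lambda\partial_\lambda$ may be applied to (11).

### 3.2 Perturbation expansion at all orders

We look for an approximate solution

$$U=\lambda^{-2}\Big(Q(\xi)+\sum_{k=1}^N\lambda^kf_k(\xi)\Big)+H(\xi)\,b(y,\tau),\tag{12}$$

with $f_k$ in the Schwartz class $\mathcal S$. For any function $w(\lambda,\xi)$, (7) gives

$$\lambda^5\mathcal R(\lambda^{-2}w)=\Big(w_{\xi\xi}+3w^2-\big(4+\textstyle\sum c_k\lambda^k\big)w\Big)_\xi+\lambda\Big(\tfrac8{15}(\lambda\partial_\lambda-2-\xi\partial_\xi)w-w_{\xi\xi}\Big).\tag{13}$$

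Every term of $\mathcal R(U)-H\mathcal R(b)$ contains one of the factors $Q$, $f_k$, $H'$, $H^2-H$, or a derivative of one of them. The other factors are polynomially bounded in $\xi$ and $1/\lambda$. The region $|\lambda\xi|\ge1$ thus contributes less than any power of $\lambda$, and (11) yields

$$\lambda^5\big(\mathcal R(U)-H\mathcal R(b)\big)=\sum_{k=1}^N\lambda^kR_k(\xi)+O(\lambda^{N+1})\quad\text{in }H^1(d\xi),\qquad R_k\in\mathcal S.\tag{14}$$

Since $\lambda^5H\mathcal R(b)=O(\lambda^{N+3})$, the $R_k$ can be read from (13). With $w_0=Q$ and $w_k=f_k+Hq_k$,

$$R_k=-(\mathcal Lw_k)'+3\sum_{i=1}^{k-1}(w_iw_{k-i})'-\sum_{j=1}^kc_jw_{k-j}'+\tfrac8{15}(k-3-\xi\partial_\xi)w_{k-1}-w_{k-1}''.\tag{15}$$

**Lemma 1.** *One can choose $f_k,d_k,c_k$ so that $R_1=\dots=R_N=0$. The triple $(f_1,d_1,c_1)$ does not depend on $N$, and $d_1=-8/15$.*

*Proof.* We first solve a linear problem. Let $G\in\mathcal S$ satisfy $\langle G,Q\rangle=0$, and put $d=\frac14\int G$. The function $\int_{-\infty}^\xi G-d\,\mathcal LH$ lies in $\mathcal S$ and is orthogonal to $Q'$. By (B), it equals $\mathcal Lf$ for some $f\in H^2$. The formula $f=(4-\partial_\xi^2)^{-1}(6Qf+\mathcal Lf)$ shows that $f\in\mathcal S$. We have solved

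$$\big(\mathcal L(f+dH)\big)'=G.\tag{16}$$

By (15), $\langle R_k,Q\rangle$ depends only on the unknowns of index less than $k$. At the first order,

$$R_1=-(\mathcal Lw_1)'-c_1Q'-\tfrac{64}{15}P-Q'',\tag{17}$$

and $\langle R_1,Q\rangle=0$ by (6). This is the solvability condition behind (2).

Suppose that the unknowns of index less than $k$ have been chosen, with $R_j=0$ for $j<k$ and $\langle R_k,Q\rangle=0$. Let $G$ be the value of $R_k$ for $f_k=0$ and $d_k=c_k=0$. Then (16) gives $f_k,d_k$ such that $R_k=0$, with $c_k=0$.

Since $\mathcal LP=-Q$, the equation $R_k=0$ is preserved when $(f_k,c_k)$ is replaced by $(f_k+\vartheta P,\vartheta)$, for any real $\vartheta$. The functions $P'$ and $(P^2)'$ are odd, hence orthogonal to $Q$. The replacement therefore changes $\langle R_{k+1},Q\rangle$ by exactly $\vartheta\Gamma_k$, also when $k=1$, where

$$\Gamma_k=\big\langle6(w_1P)'-w_1',Q\big\rangle+\big\langle\tfrac8{15}(k-2-\xi\partial_\xi)P-P'',Q\big\rangle.$$

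Differentiating $\mathcal LP=-Q$ gives $\mathcal LP'=(6P-1)Q'$. Using $R_1=0$, the first bracket is

$$-\langle w_1,\mathcal LP'\rangle=\langle(\mathcal Lw_1)',P\rangle=-\tfrac{64}{15}\|P\|^2+\tfrac43.$$

Since $\langle-\xi P',Q\rangle=8\|P\|^2-1$, the second bracket is $\frac8{15}(k-3)+\frac{64}{15}\|P\|^2+\frac43$. Hence

$$\Gamma_k=\tfrac8{15}(k+2)\neq0.$$

For $k<N$ we choose $\vartheta$ so that $\langle R_{k+1},Q\rangle=0$, and the induction continues. The first step does not involve $N$. Finally, integrating $R_1=0$ over $\mathbb R$ gives $4d_1=-32/15$. ∎

With this choice, (10) and (14) show that $R=\mathcal R(U)$ satisfies

$$\|R\|+\lambda\|R_y\|\le C_N\lambda^{N-4}.\tag{18}$$

### 3.3 From the approximate to the exact solution

We now show that errors grow at most like a power of $\lambda$ which is independent of $N$. Put

$$\Phi=\lambda^{-2}Q(\xi),\qquad \mu=4\lambda^{-2},\qquad \mathcal T=\partial_\tau+\mu\partial_y,\qquad \mathcal H=-\partial_y^2+\mu-6U.$$

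We have $\|\partial_y^j\Phi\|=C_j\lambda^{-3/2-j}$ and $Y_\tau-\mu=O(\lambda^{-1})$. From (10) and (12),

$$\begin{gathered}\|U-\Phi\|_\infty+\|U-\Phi\|\le C\lambda^{-1},\qquad \|(U-\Phi)_y\|\le C\lambda^{-3/2},\qquad \|\mathcal TU\|_\infty\le C\lambda^{-4},\\ \|U_y\|_{H^1}+\|\mathcal TU\|+\|\mathcal T\Phi\|+\lambda\|\mathcal T\Phi_y\|\le C\lambda^{-7/2}.\end{gathered}\tag{19}$$

These constants do not depend on $N$. Indeed, the leading terms involve only $f_1,d_1,c_1$, and all other terms are of lower order as $\lambda\to0$.

We also have $\mathcal HU_y=\mathcal TU-U_{yy}-R$ and $\mathcal H\Phi_y=-6(U-\Phi)\Phi_y$. Together with $\langle U_y,\Phi\rangle=-\langle U-\Phi,\Phi_y\rangle$, this gives

$$\|\mathcal HU_y\|+\|\mathcal H\Phi_y\|\le C\lambda^{-7/2},\qquad |\langle U_y,\Phi\rangle|\le C\lambda^{-3},\qquad \langle U_y,\Phi_y\rangle\ge c\lambda^{-5}.\tag{20}$$

Let $v$ be a solution of (5) which belongs to all Sobolev spaces. We decompose

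$$z:=v-U=\zeta+p(\tau)U_y,\qquad \langle\zeta,\Phi_y\rangle=0.$$

The function $U_y$ solves the linearized equation up to the error $R_y$. Hence

$$\zeta_\tau=(\mathcal H\zeta)_y-\mu\zeta_y+\zeta_{yy}-p_\tau U_y+g,\qquad g=-3(z^2)_y-R-pR_y.\tag{21}$$

For $\varphi=\Phi$ or $\varphi=\Phi_y$, it follows that

$$\frac d{d\tau}\langle\zeta,\varphi\rangle=\langle\zeta,\mathcal T\varphi-\mathcal H\varphi_y+\varphi_{yy}\rangle-p_\tau\langle U_y,\varphi\rangle+\langle g,\varphi\rangle.\tag{22}$$

We measure $\zeta$ by $n=(\|\zeta_y\|^2+\lambda^{-2}\|\zeta\|^2)^{1/2}$.

*The position.* Take $\varphi=\Phi_y$ in (22). The left side vanishes and $\|\mathcal H\Phi_{yy}\|\le C\lambda^{-11/2}$. Thus

$$|p_\tau|\le C(\lambda^{1/2}n+\lambda^{5/2}\|g\|).\tag{23}$$

*The amplitude.* Let $e=\lambda^{1/2}\langle\zeta,\Phi\rangle$, so that $|e|\le Cn$. Take $\varphi=\Phi$ in (22). By (19), (20) and (23),

$$|e_\tau|\le C(\lambda^{-2}n+\lambda^{-1}\|g\|).\tag{24}$$

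*The energy.* Let $F=\langle\mathcal H\zeta,\zeta\rangle$. From (21),

$$F_\tau=\mu_\tau\|\zeta\|^2-6\int(\mathcal TU)\zeta^2-2p_\tau\langle\zeta,\mathcal HU_y\rangle+2\langle\mathcal H\zeta,\zeta_{yy}+g\rangle.$$

The first three terms are bounded by $C(\lambda^{-2}n^2+n\|g\|)$. In the last one, $\|\mathcal H\zeta+\zeta_{yy}\|\le C\lambda^{-1}n$, so that $-2\|\zeta_{yy}\|^2$ absorbs the cross terms. Hence

$$F_\tau\le C(\lambda^{-2}n^2+\|g\|^2).\tag{25}$$

Replacing $U$ by $\Phi$ changes $F$ by at most $C\lambda n^2$. By (B) and scaling, there is an absolute constant $K$ such that $\mathcal G=F+Ke^2$ satisfies $cn^2\le\mathcal G\le Cn^2$. Since $d\tau=\frac{15}8\lambda\,d\lambda$, (24) and (25) give

$$\frac{d\mathcal G}{d\lambda}\le\frac{C_*}\lambda\mathcal G+C\lambda\|g\|^2,\tag{26}$$

with $C_*$ independent of $N$. We now fix $N$ such that $2N-6>C_*$.

*Uniform estimate.* Let $\tau_j\downarrow0$. By (A), equation (5) has a solution $v^j$ for $\tau\ge\tau_j$ with $v^j(\tau_j)=U(\tau_j)$. As long as $\|z\|_{H^1}\le\lambda^{N-5}$, we have $|p|\le C\lambda$, and so $\|g\|\le C_N\lambda^{N-4}$ by (18). Integrating (26) and then (23) from $\tau_j$, we find

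$$n\le C_N\lambda^{N-3},\qquad |p|\le C_N\lambda^{N-1/2},\qquad \|z\|_{H^1}\le C_N\lambda^{N-4}.\tag{27}$$

For small $\lambda$, the last bound strictly improves the assumed one. By continuity, (27) holds on $[\tau_j,T_0]$, with $T_0>0$ independent of $j$.

*Passage to the limit.* By (27), the $v^j$ are bounded in $H^1$ on each compact subinterval of $(0,T_0]$. The standard energy inequalities

$$\frac d{d\tau}\|\partial_y^kv\|^2+\|\partial_y^{k+1}v\|^2\le C_k\|v\|_\infty^2\|\partial_y^kv\|^2$$

then bound them there in every $H^k$, by induction on $k$. Equation (5) bounds their time derivatives. A subsequence thus converges locally, with all derivatives, to a solution $v$ of (5) on $(0,T_0]$. This solution is continuous with values in every $H^k$, and $\|v-U\|_{H^1}\le C_N\lambda^{N-4}$.

### 3.4 Blow-up time, shape of the wave and breaking

We return to $u(x,t)=v(-x,T-t)$, with $\kappa=1/\lambda$ and $X=-Y$. The first bound in (19), and the locally uniform limit $U\to b_0$ as $\tau\to0$, give the following result.

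**Theorem 1.** *There are $T_0,C>0$ such that, for $0<T\le T_0$, equation (4) has a solution $u$ which belongs to $C([0,T);H^k(\mathbb R))$ for every $k$ and satisfies*

$$\big\|u(\cdot,t)-2\kappa^2\mathrm{sech}^2\kappa(\cdot-X)\big\|_{L^2\cap L^\infty}\le C\kappa,$$

*where*

$$\kappa^2=\frac{15}{16(T-t)},\qquad \Big|X-\frac{15}2\ln\kappa\Big|\le\frac C\kappa.$$

*In particular, $\max u\sim\frac{15}{8(T-t)}$ and $\|u\|^2\sim\frac{16}3\kappa^3$ as $t\to T$. Moreover, $u(\cdot,t)$ converges locally uniformly to a smooth profile $u_*(x)=-\frac8{15}e^{2x/15}+O(1)$.*

The singularity thus forms at spatial infinity, and the wave remains bounded at every fixed point.

To recover the physical variables, let $\omega=s\epsilon\Delta^2/\sqrt\nu$ and take $T=\frac{45}4\omega^2$. Under (3), the time $T$ becomes $t_b$. Also $\eta=6\omega^2u$, and $12\omega^2\kappa^2=a$. After a translation in $x$, Theorem 1 reads as follows.

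**Corollary.** *There is an absolute constant $\omega_0>0$ such that, for $\omega\le\omega_0$, equation (1) has a smooth solution of finite energy on $[0,t_b)$ with*

$$\sup_x\Big|\frac{\eta(x,t)}{a(t)}-\mathrm{sech}^2\Big[\frac{\sqrt{3\nu a(t)}}{2\delta}\big(x-\tilde x_c(t)\big)\Big]\Big|\le C\omega\Big(1-\frac t{t_b}\Big)^{1/2}.$$

*Here $|\tilde x_c-x_c|\le C\delta/\sqrt\nu$, and $a$, $x_c$, $t_b$ are given by (2).*

The relative error in (2) is therefore small at $t=0$ and vanishes at the blow-up. For $\nu\le1/2$, this solution reaches McCowan's breaking height $\nu\max\eta=0.78$ at the time

$$t_d=t_b\Big[1-\frac\nu{0.78}\big(1+O(s\epsilon\Delta^2)\big)\Big].$$

This is the value predicted in [5], now with an error bound.

## 4 Finite lifetime of arbitrary waves

The notation of Section 3 is no longer in force. We call a solution *regular* if it is smooth and bounded, with all its derivatives, on a closed time strip. Let $v$ be a regular solution of (5) on $\mathbb R\times[0,T]$ such that

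$$\Big|\int_{y_1}^{y_2}v(y,T)\,dy\Big|\le m\,(1+|y_2-y_1|)^{1/2}\quad\text{for all }y_1,y_2.\tag{28}$$

We will show that a bound $|v|\le A$ improves, after a delay, to a bound which is sublinear in $A$. Iteration then removes all dependence on $v(\cdot,0)$.

We fix

$$A\ge\max\big(1,\,m^2,\,1/T,\,\sup|v|\big),\qquad r=\max\big(1,(T/A)^{1/3}\big),\qquad D=Ar.\tag{29}$$

Then $D^3\ge m^4T$, $D\ge T/r^2$ and $D\le A^2T$. We also fix a delay $\sigma\in(0,T/3]$ and put $\Lambda=T/\sigma$. For an arbitrary point $y_0$, let $\chi_\ell=\mathrm{sech}((y-y_0)/\ell)$. The potential $V$ is defined by

$$V_y=v,\qquad V_\tau=-3v^2-v_{yy}+v_y,\qquad V(y_0,T)=0.$$

### 4.1 A weighted energy balance

Let $\alpha_0$ be a small absolute constant. For $0<\alpha\le\alpha_0/D$, put $\ell=(T/\alpha)^{1/2}$. Then $\ell\ge\alpha_0^{-1/2}$ and $\alpha m\ell^{1/2}\le\alpha_0^{3/4}$. So (28) gives

$$\alpha|V(y,T)|\le\tfrac14\big(1+|y-y_0|/\ell\big).\tag{30}$$

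We introduce a weight of Hopf–Cole type and the associated mean,

$$\theta=e^{-\alpha V}\chi_\ell,\qquad Z=\int\theta\,dy,\qquad \overline f=Z^{-1}\int\theta f\,dy.$$

Since $V_\tau$ is bounded, (30) shows that $\theta$ decays exponentially in $y$.

**Lemma 2.** *For $0<\tau\le T$,*

$$\frac{Z_\tau}Z\le\frac C\tau,\qquad \int_\tau^T\overline{v^4}\,d\tau'\le\frac C{\alpha^2\tau}.$$

*Proof.* Write $p=-\theta_y/\theta=\alpha(v+q)$, where $q=(\alpha\ell)^{-1}\tanh((y-y_0)/\ell)$. Then $|q|,|q_y|\le B:=(\alpha T)^{-1/2}$, and $|p|\le\alpha_0+\alpha_0^{1/2}\le1/3$. We have

$$\theta_\tau=\alpha\theta(3v^2+v_{yy}-v_y),\qquad (v^2)_\tau+(4v^3+2vv_{yy}-v_y^2-2vv_y)_y=-2v_y^2.$$

Integrating by parts, we obtain

$$Z_\tau=\alpha\int\theta\Big(3v^2-pv+p^2v-\alpha q_yv-\tfrac\alpha2pv^2\Big),\tag{31}$$

$$\frac d{d\tau}\int\theta v^2=\int\theta\Big\{-\alpha(v^4+4qv^3)-(2-3p)v_y^2+\alpha v_y\big[(1-p)(v^2+2qv)+2q_yv\big]\Big\}.\tag{32}$$

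Let $E=\overline{v^2}$. The last four terms in the parenthesis of (31) are bounded by $C\alpha(v^2+B^2)$. For small $\alpha_0$, this gives

$$2\alpha E-\alpha B^2\le Z_\tau/Z\le4\alpha E+\alpha B^2.\tag{33}$$

In (32) we have $2-3p\ge1$, and the last term is at most $v_y^2+C\alpha^2(v^4+B^4)$. By Young's inequality, the expression in braces is at most $-\frac\alpha2v^4+C\alpha B^4$. With (33) and $B^2E-2E^2\le B^4$, we find

$$E_\tau+\tfrac\alpha2\overline{v^4}\le C\alpha B^4.\tag{34}$$

Since $\overline{v^4}\ge E^2$, comparison with the Riccati equation gives $E\le2/(\alpha\tau)+CB^2\le C/(\alpha\tau)$. The first claim follows from (33), and the second from integrating (34). ∎

### 4.2 Bounds for the potential

**Lemma 3.** *For $0\le\tau_1<\tau_2\le T$ and all $y_1,y_2$,*

$$V(y_2,\tau_2)\le V(y_1,\tau_1)+\frac{(y_2-y_1)^2}{\tau_2-\tau_1}+CD.$$

*Proof.* Let $w=(y_2-y_1)/(\tau_2-\tau_1)$, and let

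$$\varphi=\frac1{\pi r}\,\mathrm{sech}\frac{y-y_1-w(\tau-\tau_1)}r.$$

Then $\int\varphi=1$ and $|\varphi_y|,|\varphi_{yy}|\le\varphi/r$. Hence

$$\frac d{d\tau}\int V\varphi=\int\big[-3v^2\varphi+v(w\varphi-\varphi_y-\varphi_{yy})\big]\le\frac{(|w|+2/r)^2}{12}\le w^2+r^{-2}.$$

The mean $\int V\varphi$ differs from the value of $V$ at the centre of $\varphi$ by at most $CAr=CD$. We integrate in time and use $T/r^2\le D$. ∎

**Lemma 4.** *For every $L\ge\Lambda(TD/\alpha_0)^{1/2}$,*

$$\int_{2\sigma}^T\!\int\chi_Lv^4\,dy\,d\tau\le CL\Lambda^5D^2/T.$$

*Proof.* We use Lemma 2 twice. First take $\alpha=\alpha_0/D$. By (30), $Z(T)\ge c\ell$, and so $Z(\sigma)\ge c\Lambda^{-C}\ell$. Since $\int\chi_\ell^{1/2}=C\ell$, there is a point $y_1$ where $e^{-\alpha V(y_1,\sigma)}\chi_\ell(y_1)^{1/2}\ge c\Lambda^{-C}$. Thus

$$\alpha V(y_1,\sigma)+\frac{|y_1-y_0|}{2\ell}\le C\ln\Lambda.$$

On the other hand, Lemma 3 and (30) give

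$$\alpha V(y_1,\sigma)\ge\alpha V(y_1,T)-C\ge-C-\frac{|y_1-y_0|}{4\ell}.$$

Hence $|y_1-y_0|\le C\ell\ln\Lambda$ and $V(y_1,\sigma)\le CD\ln\Lambda$.

For $\tau\ge2\sigma$, apply Lemma 3 between $(y_1,\sigma)$ and $(y_0,\tau)$. As $\ell^2/\sigma=\Lambda D/\alpha_0$, it gives $V(y_0,\tau)\le C\Lambda^2D$. Applied between $(y_0,\tau)$ and $(y_0,T)$, it gives $V(y_0,\tau)\ge-CD$. The difference $V(y,\tau)-V(y,T)$ does not depend on the normalization of $V$, and $y_0$ is arbitrary. Therefore

$$|V(y,\tau)-V(y,T)|\le C\Lambda^2D\qquad(y\in\mathbb R,\ \tau\ge2\sigma).\tag{35}$$

Now take $\alpha=\alpha_0/(\Lambda^2D)$, so that $\ell=\Lambda(TD/\alpha_0)^{1/2}$. By (30) and (35), $\alpha|V|\le C+|y-y_0|/(4\ell)$ for $\tau\ge2\sigma$. Hence $Z\le C\ell$, and $\theta\ge c$ for $|y-y_0|\le\ell$. Lemma 2 gives

$$\int_{2\sigma}^T\!\int_{|y-y_0|\le\ell}v^4\,dy\,d\tau\le\frac{C\ell}{\alpha^2\sigma}\le C\ell\Lambda^5D^2/T.$$

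This holds on every interval of length $2\ell$. Summing over such intervals with the weight $\chi_L$ proves the lemma. ∎

### 4.3 The amplitude estimate

To turn Lemma 4 into a pointwise bound, we use the fourth conserved density of KdV,

$$h=v_{yy}^2-10vv_y^2+5v^4.$$

We set

$$J=\int\chi_Lh,\qquad \mathcal N=\int\chi_L(v_{yy}^2+v^4)+L^{-7},\qquad \mathcal D=\int\chi_L(v_{yyy}^2+v^2v_y^2).$$

**Lemma 5.** *If $L$ exceeds an absolute constant, then*

$$J_\tau\le-c\,\mathcal D+C\frac AL\mathcal N,\qquad |J|\le C\mathcal N,\qquad c|v(y_0,\tau)|^{7/2}\le J+CL^{-7}.$$

The proof is given in the Appendix. We choose $L=K\Lambda AT$, with $K$ a large absolute constant. Since $AT\ge1$ and $D\le A^2T$, both Lemma 4 and Lemma 5 apply. Moreover, $A/L\le1/\sigma$ and $\sigma\le L^2$.

Let $3\sigma\le\tau_1\le T$, and put $\vartheta=(\tau-\tau_1+\sigma)/\sigma$ on $[\tau_1-\sigma,\tau_1]$. By Lemma 5,

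$$(\vartheta^3J)_\tau\le-c\,\vartheta^3\mathcal D+C\sigma^{-1}\vartheta^2\mathcal N.$$

Interpolation on intervals of length $\rho\le L$ gives

$$\int\chi_Lv_{yy}^2\le C\rho^2\mathcal D+C\rho^{-4}\int\chi_Lv^2.$$

We take $\rho^2$ to be a small multiple of $\vartheta\sigma$, so that the term in $\mathcal D$ is absorbed. Using $\sigma^{-2}v^2\le v^4+\sigma^{-4}$ and $L^{-7}\le L\sigma^{-4}$, we get

$$(\vartheta^3J)_\tau\le\frac C\sigma\Big(\int\chi_Lv^4+L\sigma^{-4}\Big).$$

We integrate this inequality and apply Lemmas 4 and 5. The result is

$$|v(y_0,\tau_1)|^{7/2}\le C\big(\Lambda^7AD^2/T+\Lambda^5A/T^3\big).$$

The second term is smaller than the first, because $D\ge1/T$. By the definition of $D$,

$$\sup_{\mathbb R\times[3\sigma,T]}|v|^{7/2}\le C\Big(\frac T\sigma\Big)^7\Big(\frac{A^3}T+\frac{A^{7/3}}{T^{1/3}}\Big).\tag{36}$$

This is the required gain, since $3<7/2$.

### 4.4 Evaluation of the lifetime

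Let $A_0=1+m^2+T^{-2}$, so that $A_0\ge2/T$. For $n\ge1$, let

$$\tau_n=2^{-n}T,\qquad X_n=1+A_0^{-1}\sup_{\mathbb R\times[\tau_n,T]}|v|.$$

We apply (36) on the interval $[\tau_{n+1},T]$, whose length is at least $T/2$. We take $3\sigma=\tau_n-\tau_{n+1}$ and $A=A_0X_{n+1}$, which satisfies (29). Since $1/T\le A_0^{1/2}$, the last factor in (36) is at most $CA^3A_0^{1/2}$. Hence

$$X_n\le C\,4^nX_{n+1}^{6/7}.$$

The sequence $X_n$ is bounded, because $v$ is regular. Iteration therefore gives

$$X_1\le\prod_{n\ge1}(C4^n)^{(6/7)^{n-1}}\le C.$$

Let $a_0=\sup|v(\cdot,T)|$ and $M=1+m^2$. If $T^{-2}\ge M$, we have just shown that $a_0\le CT^{-2}$. Otherwise $A_0\le2M$, and we apply (36) on $[T/2,T]$ with $\sigma=T/6$ and $A=CM$. This gives

$$a_0^{7/2}\le C\big(M^3T^{-1}+M^{7/3}T^{-1/3}\big).$$

In both cases, $T\le C\max\big(a_0^{-1/2},\,M^3a_0^{-7/2},\,M^7a_0^{-21/2}\big)$. Since $v(y,T)=u(-y,0)$, we have proved the following.

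**Theorem 2.** *Let $u$ be a regular solution of (4) on $\mathbb R\times[0,T]$, with initial value $u_0$. Assume that $a_0=\sup|u_0|>0$ and that*

$$\Big|\int_{x_1}^{x_2}u_0\,dx\Big|\le m\,(1+|x_2-x_1|)^{1/2}\quad\text{for all }x_1,x_2.\tag{37}$$

*Then, with an absolute constant $C$,*

$$T\le\frac C{\sqrt{a_0}}\Big(1+\frac{1+m^2}{a_0}\Big)^{10}.$$

*In particular, for any $\nu,\delta,\gamma>0$, a solution of (1) with nonzero initial data in $L^2(\mathbb R)$ or $L^1(\mathbb R)$ cannot be regular on every strip $\mathbb R\times[0,T]$.*

Indeed, (37) holds with $m=\|u_0\|_{L^2}$ and with $m=\|u_0\|_{L^1}$. It also holds for periodic data of mean zero, and for finite sums of such data with arbitrary periods. Some condition of this kind is necessary, since nonzero constants and the travelling fronts of KdV-B [21] exist for all times.

The end of the lifetime need not be an amplitude blow-up. To see this, apply (A) to data in $H^1$ which are not smooth. The reversed solution stays bounded and loses its smoothness at $t=T$. Thus Theorem 1 does not follow from Theorem 2.

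## 5 Conclusions

In the first part, we showed that the blow-up law (2) is attained by an exact solution of the anti-diffusive KdV-B equation, with the blow-up time predicted in [3–5]. The mass missing from (2) is supplied by an exponential trough. In the second part, we showed that every nonzero regular wave of finite energy has a finite lifetime, however small the wave and however weak the wind.

These results have limits. The initial profile in the Corollary is within $O(\omega)$ of the soliton, but it is produced by the construction and cannot be prescribed. We claim no stability with respect to the initial data, as the Cauchy problem is ill-posed. The exponents in Theorem 2 are not claimed to be optimal. Both theorems concern the model (1), which describes water waves only while $\nu\eta$ is small. We have not treated the fully nonlinear Serre–Green–Naghdi system of [5], which is the natural next case.

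## Appendix: The fourth KdV invariant under diffusion

We prove Lemma 5. We write $v_k=\partial_y^kv$ and $\chi=\chi_L$.

**The balance law.** Differentiating $h$ and using (5), one finds

$$h_\tau+\big(j-20vv_1v_2-\tfrac{20}3v_1^3\big)_y-h_{yy}=-2(v_3+5vv_1)^2-10v^2v_1^2,\tag{38}$$

where $j$ is the KdV flux,

$$j=24v^5-90v^2v_1^2+20v^3v_2+10v_1^2v_2+16vv_2^2-20vv_1v_3+2v_2v_4-v_3^2.$$

The right side of (38) is at most $-c(v_3^2+v^2v_1^2)$. Therefore

$$J_\tau\le-c\,\mathcal D+\int\chi'\big(j-20vv_1v_2-\tfrac{20}3v_1^3\big)+\int\chi''h.$$

We have $|\chi^{(k)}|\le C_kL^{-k}\chi$. Four of the monomials are integrated by parts, using

$$\begin{aligned}v_2v_4&=(v_2v_3)_y-v_3^2,& v_1^2v_2&=\tfrac13(v_1^3)_y,\\ v_1^3&=(vv_1^2)_y-2vv_1v_2,& vv_1^2&=\tfrac16(v^3)_{yy}-\tfrac12v^2v_2.\end{aligned}$$

The term $v^3$ comes with at least two additional derivatives of $\chi$, and $L^{-2}|v|^3\le v^4+L^{-8}$. Every other remaining monomial is bounded pointwise by $C[v_3^2+v^2v_1^2+A(v_2^2+v^4)]$. The two integrals are thus at most $CL^{-1}(\mathcal D+A\mathcal N)$. For large $L$, this proves the first inequality of Lemma 5. The identity for $vv_1^2$ also gives $|J|\le C\mathcal N$.

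**Coercivity on the line.** Let $f\in H^2(\mathbb R)$ evolve under the heat equation, and put $k_*=\sqrt{5/6}$. Then

$$\frac d{dt}\int\big(k_*f_2^2-10ff_1^2+5k_*f^4\big)=-2k_*\int\big(f_3+\sqrt{30}\,ff_1\big)^2\le0.$$

The integral on the left is continuous on $H^2$ and tends to zero as $t\to\infty$. It is therefore nonnegative at $t=0$, which means that

$$\int h(f)\ge(1-k_*)\int(f_2^2+5f^4).\tag{39}$$

**Coercivity with the weight.** Put $e=|v|^{7/2}+|v_1|^{7/3}$. On any interval $I$ of length $\rho$,

$$\sup_Ie\le C\Big(\int_I(v_2^2+v^4)+\rho^{-7}\Big).\tag{40}$$

If $\rho=1$ and the integral is at most $1$, this is the Sobolev embedding. The scaling $v\mapsto\rho^2v(\rho\,\cdot)$ covers the case where the integral is at most $\rho^{-7}$. If the integral has a larger value $S$, we apply that case to subintervals of length $S^{-1/7}$.

Let $I=[y_-,y_+]$. We extend $v|_I$ beyond each endpoint by its tangent line, cut off smoothly at the distance $e(y_\pm)^{-1/7}$. If $e(y_\pm)=0$, we extend by zero. The extension belongs to $H^2(\mathbb R)$. By scaling, each added piece contributes at most $Ce(y_\pm)$ to $\int|h|$. Thus (39) gives

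$$\int_Ih\ge c\int_I(v_2^2+v^4)-C\big(e(y_-)+e(y_+)\big).$$

We take $I=\{\chi\ge\varrho\}$ and integrate over $0<\varrho<1$. Using (40) with $\rho\le L$, we obtain

$$J\ge c\int\chi(v_2^2+v^4)-C\int|\chi'|e\ge\Big(c-\frac{C\rho}L\Big)\int\chi(v_2^2+v^4)-C\rho^{-7}.$$

Choosing $\rho$ to be a small multiple of $L$ gives $J+CL^{-7}\ge c\,\mathcal N$. Finally, (40) on $[y_0,y_0+L]$ gives $|v(y_0)|^{7/2}\le C\mathcal N$. This proves Lemma 5. ∎

## References

[1] Jeffreys, H. On the formation of water waves by wind, *Proc. R. Soc. A* 107, **1925**.

[2] Miles, J. On the generation of surface waves by shear flows, *J. Fluid Mech.* 3, **1957**.

[3] Manna, M.A., Montalvo, P. & Kraenkel, R.A. Finite time blow-up and breaking of solitary wind waves, *Phys. Rev. E* 90, 013006, **2014**.

[4] Manna, M.A. & Latifi, A. Korteweg–de Vries–Burger equation with Jeffreys' wind–wave interaction: blow-up and breaking of soliton-like solutions in finite time, *Fluids* 8, 231, **2023**.

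[5] Latifi, A., Manna, M.A. & Kraenkel, R.A. Wind-wave interaction in finite depth: linear and nonlinear approaches, blow-up and soliton breaking in finite time, integrability perspectives, *Open Commun. Nonlinear Math. Phys.*, Special Issue 2, 117–157, **2024**.

[6] Ott, E. & Sudan, R.N. Damping of solitary waves, *Phys. Fluids* 13, **1970**.

[7] Karpman, V.I. & Maslov, E.M. Structure of tails produced under the action of perturbations on solitons, *Sov. Phys. JETP* 48, **1978**.

[8] Kaup, D.J. & Newell, A.C. Solitons as particles, oscillators, and in slowly changing media: a singular perturbation theory, *Proc. R. Soc. A* 361, **1978**.

[9] Hammerton, P.W. & Grundy, D.K. Amplitude decay of solitary waves: asymptotic and numerical results, arXiv:1805.09049, **2018**.

[10] Zdyrski, T. & Feddersen, F. Wind-induced changes to surface gravity wave shape in shallow water, *J. Fluid Mech.* 913, A27, **2021**.

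[11] Westdorp, R.W.S. & Hupkes, H.J. Soliton amplification in the Korteweg–de Vries equation by multiplicative forcing, arXiv:2404.01755, **2024**.

[12] Guo, Y. & Titi, E.S. On the backward behavior of some dissipative evolution equations, *Physica D* 306, **2015**, arXiv:1502.07434.

[13] Kukavica, I. & Malcok, M. Backward behavior of solutions of the Kuramoto–Sivashinsky equation, *J. Math. Anal. Appl.* 307, **2005**.

[14] Merle, F. Construction of solutions with exactly $k$ blow-up points for the Schrödinger equation with critical nonlinearity, *Commun. Math. Phys.* 129, **1990**.

[15] Martel, Y. Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg–de Vries equations, *Amer. J. Math.* 127, **2005**.

[16] Martel, Y. & Pilod, D. Continuum of finite point blowup rates for the critical generalized Korteweg–de Vries equation, arXiv:2601.20801, **2026**.

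[17] De Lellis, C., Otto, F. & Westdickenberg, M. Minimal entropy conditions for Burgers equation, *Quart. Appl. Math.* 62, **2004**.

[18] Miura, R.M., Gardner, C.S. & Kruskal, M.D. Korteweg–de Vries equation and generalizations. II. Existence of conservation laws and constants of motion, *J. Math. Phys.* 9, **1968**.

[19] Molinet, L. & Ribaud, F. On the low regularity of the Korteweg–de Vries–Burgers equation, *Int. Math. Res. Not.*, no. 37, **2002**.

[20] Weinstein, M.I. Modulational stability of ground states of nonlinear Schrödinger equations, *SIAM J. Math. Anal.* 16, **1985**.

[21] Bona, J.L. & Schonbek, M.E. Travelling-wave solutions to the Korteweg–de Vries–Burgers equation, *Proc. R. Soc. Edinburgh A* 101, **1985**.
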